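\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DPL}{\Db_{\mathrm{PL}}(\kk_\V)}
\newcommand{\DPLg}{\Db_{\mathrm{PL},\gamma^{\circ a}}(\kk_\V)}
\newcommand{\MPLg}{\mathrm{Mod}_{\mathrm{PL},\gamma^{\circ a}}(\kk_\V)}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RHom}{\mathrm{RHom}}
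\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pone}{\xrightarrow{+1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal generation of piecewise linear $\gamma$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that the derived category of piecewise linear
$\gamma$-sheaves on a real vector space of dimension $n$ is generated by the
constant sheaves on $\gamma$-locally closed convex polyhedra. We study the number
of mapping cones needed. Call the difference of two $\gamma$-open convex polyhedra
a hook. Every object is obtained from graded sums of hooks by $n-1$ cones, and every
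sheaf has a resolution of length $n-1$ by sums of hooks. This bound is optimal for
every field and every $\gamma$, even if one allows all $\gamma$-locally closed sets,
direct summands and small errors. With convex polyhedra alone, $n$ cones always
suffice. For compact supports we lower this number to $n-1$, without error if
$n\leq2$ and with an arbitrarily small error in every dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

A constructible persistence module with one parameter is a direct sum of bars. In the
approach of~\cite{KS18}, the space of parameters is a real vector space $\V$ of
dimension $n$ ordered by a cone $\gamma$, and persistence modules become
$\gamma$-sheaves. For $n>1$ there is no decomposition into bars. Kashiwara and
Schapira found a replacement for piecewise linear (PL) objects:
by~\cite[Th.~3.21]{KS21}, the triangulated category of PL $\gamma$-sheaves is
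generated by the constant sheaves on $\gamma$-locally closed convex polyhedra. Their
proof removes the chambers of an arrangement one at a time, so the number of mapping
cones it uses grows with the sheaf. They also conjectured that an object with compact
support is represented by a bounded complex of sums of these
generators~\cite[Conj.~3.20]{KS21}. Miller~\cite[Cor.~5.1]{Mi23} constructed such a
complex, with PL sets which need not be convex, and with no bound on its length in
terms of $n$.

When $n=1$, no cone at all is needed. We look for the number which replaces zero in
higher dimension. A \emph{hook} is a set $U\setminus U'$, where $U'\subset U$ are
$\gamma$-open convex polyhedra. On the line, the hooks are the bars. Our results hold
over every field and for every closed convex proper polyhedral cone $\gamma$ with
non-empty interior.
\begin{enumerate}[\rm(a)]
\item Every object is obtained by $n-1$ cones from finite sums of shifted constant
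sheaves on hooks. If it is concentrated in degree $0$, it has a resolution of length
$n-1$ by finite sums of constant sheaves on hooks (Theorem~\ref{th:hook}). This gives
the optimal length in Miller's form of the conjecture.
\item There is a sheaf with compact support for which fewer than $n-1$ cones do not
suffice. This remains true if one allows all $\gamma$-locally closed sets, direct
summands, and a small error for the interleaving distance (Theorem~\ref{th:lower}).
\item With the convex generators of~\cite{KS21}, $n$ cones always suffice
(Proposition~\ref{pro:Pi}). For objects with compact support, $n-1$ cones suffice if
$n\leq2$ (Theorem~\ref{th:plane}), and they suffice up to an arbitrarily small error
for all $n$ (Theorem~\ref{th:approx}).
\end{enumerate}
The least number of cones is therefore exactly $n-1$ for any family of
$\gamma$-locally closed PL sets which contains the hooks. It is also exactly $n-1$ for
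the approximation of objects with compact support by means of convex polyhedra. For
generation by convex polyhedra without error, the answer is $n-1$ or $n$, and we do not
decide between the two when $n\geq3$ (see Remark~\ref{rem:open}).

The counting of cones follows Rouquier~\cite{Ro08}. The name ``hook'' is taken from
persistence theory, where it denotes the difference of two nested orthants
(see~\cite{BBH24,BOOS24}). There one asks that resolutions remain exact for a relative
exact structure. The optimal length is then $2n-2$ for hooks and finitely presented
modules~\cite{BOOS24}, and it is unbounded for general intervals, already on
two-dimensional grids (see~\cite{BDHS25} and its references). We ask only for ordinary
exactness. Using Gabriel's theorem to treat one direction at no cost is a known device
for tensor products of quivers~\cite[Lem.~5.6]{El20}. The proof of (b) applies
Oppermann's method~\cite{Op09}, which tests a category against a family of modules, to
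a family adapted to $\gamma$. The resolutions of Section~\ref{sec:convex} are variants
of the \v Cech complex of a fan, as used in~\cite{FLTZ11}. Approximation with a number of
cones controlled by the dimension was proved for cotangent fibers by Guillermou, Viterbo
and Zhang~\cite{GVZ26}. Theorem~\ref{th:approx} is an analogue of their result, in which
the \v Cech complex is taken on the space of directions.

\section{PL $\gamma$-sheaves}

\subsection{Review on $\gamma$-sheaves}

We use the notations of~\cite{KS90,KS21}. We fix a field $\kk$, a real vector space $\V$
of dimension $n\geq1$, a closed convex proper polyhedral cone $\gamma\subset\V$ with
non-empty interior, and a vector $u\in\Int\gamma$. We write $\gamma^\circ$ for the cone
of linear forms which are non-negative on $\gamma$.

A \emph{convex polyhedron} is a finite intersection of open or closed affine
half-spaces. A finite arrangement of affine hyperplanes partitions $\V$ into relatively
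open convex polyhedra, its \emph{faces}. An object $F\in\Db(\kk_\V)$ is PL if, for some
arrangement, the sheaves $H^j(F)$ are constant of finite rank on each face. We then call
the arrangement \emph{adapted} to $F$. The PL objects form a triangulated category
$\DPL$, stable by tensor product and by the convolution
$F\star G=\mathrm{R}s_!(F\boxtimes G)$, where $s$ is the addition of $\V$. Those
concentrated in degree $0$ form an abelian subcategory of the category of
sheaves~\cite[Cor.~2.6, 2.7]{KS21}.

The space $\V_\gamma$ is $\V$ with the topology whose open sets, called $\gamma$-open,
are the open sets $U$ with $U+\gamma=U$. The inverse image functor
$\Db(\kk_{\V_\gamma})\to\Db(\kk_\V)$ is fully faithful and $t$-exact. Its essential image
consists of the \emph{$\gamma$-sheaves}, that is, the objects with microsupport in
$\V\times(-\gamma^\circ)$ (see~\cite[Th.~3.3]{KS21}). In particular, being a
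$\gamma$-sheaf is a local condition on $\V$. We denote by $\DPLg$ the category of PL
$\gamma$-sheaves, and by $\MPLg$ the abelian category of those concentrated in
degree~$0$.

If $Z$ is $\gamma$-locally closed, then $\kk_Z$ is a $\gamma$-sheaf. The sets
$(-au+\Int\gamma)\cap(au-\gamma)$, $a>0$, will be called \emph{boxes}. They are bounded
$\gamma$-locally closed convex polyhedra, and they exhaust $\V$.

Every object of $\Db_{\mathrm{PL}}(\kk_\R)$ is a finite direct sum of shifted constant
sheaves on intervals (see the discussion of dimension one in~\cite{KS18}). If
$v\in\gamma\setminus\{0\}$, the map $t\mapsto x+tv$ is continuous from
$\R_{\R_{\geq0}}$ to $\V_\gamma$. Hence:
\begin{equation}\label{eq:bars}
\parbox{0.85\textwidth}{the inverse image of $F\in\DPLg$ by $t\mapsto x+tv$ is a finite
direct sum of objects $\kk_{]a,b]}[m]$, with $-\infty\leq a<b\leq+\infty$.}
\end{equation}
Here $]a,+\infty]$ stands for $]a,+\infty[$.

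Let $F$ be a $\gamma$-sheaf. For $x'\in x+\gamma$, every $\gamma$-open neighborhood of
$x$ contains $x'$, which gives a \emph{transition map} $F_x\to F_{x'}$. For $a\geq0$, let
$T_a$ be the inverse image by $x\mapsto x+au$. Restriction from a $\gamma$-open set $U$
to $U+au$ defines a functorial morphism
\[
\chi_a(F)\colon F\to T_aF,
\]
which is the transition map on stalks. It satisfies $T_a\chi_b(F)=\chi_b(T_aF)$ and
$T_a\chi_b(F)\circ\chi_a(F)=\chi_{a+b}(F)$.

The \emph{interleaving distance} $\dist(F,G)$ is the infimum of the $a\geq0$ for which
there exist $f\colon F\to T_aG$ and $g\colon G\to T_aF$ with
$T_ag\circ f=\chi_{2a}(F)$ and $T_af\circ g=\chi_{2a}(G)$. It is compared with the
convolution distance in~\cite{BP21}.

\subsection{Counting cones}

\begin{definition}
Let $\sG$ be a family of objects of a triangulated category. We let $[\sG]_0$ be the
class of zero objects and $[\sG]_1$ the class of objects isomorphic to finite direct sums
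of shifts of members of $\sG$. For $r>1$, an object $F$ belongs to $[\sG]_r$ if there is a
distinguished triangle
\[
F'\to F\to F''\pone\qquad\text{with }F'\in[\sG]_{r-1},\ F''\in[\sG]_1 .
\]
\end{definition}

Thus $[\sG]_r$ consists of the objects obtained by $r-1$ cones. We do not add direct
summands. A triangulated functor which sends $\sG$ into $[\sG']_1$ sends $[\sG]_r$ into
$[\sG']_r$. A complex with $r$ non-zero terms, each a finite sum of members of $\sG$,
belongs to $[\sG]_r$.

\begin{notation}
We consider four families of sheaves $\kk_Z$:
\begin{itemize}
\item $\sP$, for which $Z$ is a convex polyhedron;
\item $\sC$, for which $Z$ is a $\gamma$-locally closed convex polyhedron;
\item $\sH$, for which $Z$ is a \emph{hook}, that is, $Z=U\setminus U'$ where
$U'\subset U$ are $\gamma$-open convex polyhedra and $U'$ may be empty;
\item $\sL$, for which $Z$ is any $\gamma$-locally closed set.
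\end{itemize}
\end{notation}

Both $\sC$ and $\sH$ are contained in $\sL$. In these terms, \cite[Th.~3.21]{KS21} states
that $\DPLg=\bigcup_r[\sC]_r$.

\subsection{Convolution with the cone}

For a non-empty convex set $A\subset\V$ which is open in its affine span, set
$\omega_A=\kk_A[\dim A]$.

\begin{lemma}\label{le:mink}
For two such sets $A$ and $A'$, one has $\omega_A\star\omega_{A'}\simeq\omega_{A+A'}$.
\end{lemma}
\begin{proof}
The addition $A\times A'\to A+A'$ is a submersion. Its fibers are non-empty open convex
subsets of affine spaces of dimension $\dim A+\dim A'-\dim(A+A')$. Integration along the
fibers gives the isomorphism.
\end{proof}

We set
\[
\Pi(F)=F\star\omega_{\Int\gamma}.
\]
If $A$ is a relatively open convex polyhedron of codimension $j$, then
\begin{equation}\label{eq:PiA}
\Pi(\kk_A)\simeq\kk_{A+\Int\gamma}[j].
\end{equation}
The set $A+\Int\gamma$ is the interior of $\overline A+\gamma$, hence is a $\gamma$-open
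convex polyhedron.

\begin{proposition}\label{pro:Pi}
\begin{enumerate}[\rm(a)]
\item For $F\in\DPLg$, there is a functorial isomorphism $F\simeq\Pi(F)$.
\item For $F\in\DPL$, one has $\Pi(F)\in[\sC]_{n+1}$.
\end{enumerate}
In particular, $\DPLg=[\sC]_{n+1}$.
\end{proposition}
\begin{proof}
(a) Let $v\in\gamma\setminus\{0\}$. The stalk of $F\star\kk_{\R_{\geq0}v}$ at $x$ is
$\RG_c(x-\R_{\geq0}v;F)$, which vanishes by~\eqref{eq:bars}. The exact sequence
\[
0\to\kk_{\R_{>0}v}\to\kk_{\R_{\geq0}v}\to\kk_{\{0\}}\to0
\]
then gives $F\simeq F\star\omega_{\R_{>0}v}$. Apply this to non-zero generators
$v_1,\dots,v_l$ of $\gamma$. Since $\sum_i\R_{>0}v_i=\Int\gamma$, the claim follows from
Lemma~\ref{le:mink}.

\smallskip\noindent
(b) Choose an arrangement adapted to $F$. The union of its faces of codimension at most
$j$ is open. These open sets filter $F$ in $n+1$ steps, and each graded piece is a direct
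sum of objects $F\otimes\kk_A$, with $A$ a face. Since $A$ is contractible,
$F\otimes\kk_A$ is a finite sum of shifts of $\kk_A$. Now apply $\Pi$
and~\eqref{eq:PiA}.
\end{proof}

It follows from (a) and (b) that the convolution of a PL object with a PL
$\gamma$-sheaf is a PL $\gamma$-sheaf.

\section{Resolutions by hooks}

\subsection{Cylindrical decomposition}

Write $\V=\W\oplus\R u$, with coordinates $(y,t)$. Let $F\in\DPL$ and choose an adapted
arrangement. Each of its hyperplanes is either the inverse image of a hyperplane of
$\W$, or the graph $t=f_i(y)$ of an affine function. Consider the arrangement in $\W$
formed by the hyperplanes of the first kind, together with the sets $\{f_i=f_{i'}\}$
which are hyperplanes. Over each of its faces $\sigma$, the distinct restrictions of the
$f_i$ are strictly ordered:
\[
g_1<\dots<g_r .
\]

\begin{lemma}\label{le:cyl}
The object $F\otimes\kk_{\sigma\times\R}$ is a finite direct sum of shifts of members of
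$\sP$. If $F\in\DPLg$, the polyhedra which occur have the form
\begin{equation}\label{eq:trap}
P=\{(y,t)\,;\ y\in\sigma,\ a(y)<t\leq b(y)\},
\end{equation}
with $a<b$ in $\{-\infty,g_1,\dots,g_r,+\infty\}$. If $F$ is concentrated in degree $0$,
no shift occurs.
\end{lemma}
\begin{proof}
Choose a homeomorphism of $\sigma\times\R$ over $\sigma$ which is increasing on the fibers
and sends the graph of $g_i$ to $\sigma\times\{i\}$. After this change of coordinates,
each $\sigma\times\{t\}$ lies in one face of the original arrangement, so the cohomology
sheaves of $F$ are constant on it. As $\sigma$ is convex, \cite[Prop.~2.7.8]{KS90} shows
that $F|_{\sigma\times\R}$ is the inverse image of an object on $\R$. That object is the
restriction of $F$ to one fiber. It is therefore a finite sum of shifted constant sheaves
on intervals with ends in $\{\pm\infty,1,\dots,r\}$. In the original coordinates, each
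interval gives a convex polyhedron. The second assertion follows from~\eqref{eq:bars},
and the last one is clear.
\end{proof}

Let $\W_j$ be the union of the faces of codimension at most $j$ in $\W$, an open set, and
put $F_j=F\otimes\kk_{\W_j\times\R}$. Then $F_{-1}=0$, $F_{n-1}=F$, and we have
distinguished triangles
\begin{equation}\label{eq:filt}
F_{j-1}\to F_j\to\bigoplus_{\operatorname{codim}\sigma=j}F\otimes\kk_{\sigma\times\R}\pone,
\qquad0\leq j\leq n-1.
\end{equation}
Together with Lemma~\ref{le:cyl}, they give a quantitative form of~\cite[Th.~2.16]{KS21}.

\begin{proposition}\label{pro:PL}
One has $\DPL=[\sP]_n$.
\end{proposition}

\subsection{Generation by hooks}

\begin{theorem}\label{th:hook}
\begin{enumerate}[\rm(a)]
\item One has $\DPLg=[\sH]_n$.
\item Every $F\in\MPLg$ admits an exact sequence
\[
0\to B_{n-1}\to\dots\to B_1\to B_0\to F\to0
\]
in which each $B_j$ is a finite direct sum of constant sheaves on hooks. It may be chosen
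functorially for all the sheaves to which a given arrangement is adapted.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $P$ be as in~\eqref{eq:trap}, with $\sigma$ of codimension $j$ in $\W$. Then
$P=A\setminus A'$, where
\[
A=\{y\in\sigma,\ t>a(y)\},\qquad A'=\{y\in\sigma,\ t>b(y)\}.
\]
The set $A$ is a relatively open convex polyhedron of codimension $j$ in $\V$, and $A'$ is
open and convex in $A$, possibly empty. Put $U=A+\Int\gamma$ and $U'=A'+\Int\gamma$.
By~\eqref{eq:PiA}, the functor $\Pi$ transforms the inclusion $\kk_{A'}\to\kk_A$ into a
morphism $\kk_{U'}[j]\to\kk_U[j]$. Up to a shift, its stalk at $x\in U'$ is
\[
\RG_c\bigl(A'\cap(x-\Int\gamma);\kk\bigr)\to\RG_c\bigl(A\cap(x-\Int\gamma);\kk\bigr).
\]
This is an isomorphism, since both sets are non-empty, convex and open in the same affine
space. The morphism is thus a non-zero multiple of the natural inclusion, and
\begin{equation}\label{eq:PiP}
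\Pi(\kk_P)\simeq\kk_{U\setminus U'}[j].
\end{equation}

\noindent
(ii) Let $F\in\DPLg$ and apply $\Pi$ to the $n$ triangles~\eqref{eq:filt}. By
Lemma~\ref{le:cyl} and~\eqref{eq:PiP}, their third terms belong to $[\sH]_1$. Hence
$F\simeq\Pi(F)$ belongs to $[\sH]_n$. This proves (a).

\smallskip\noindent
(iii) If $F$ is concentrated in degree $0$, the triangles obtained in (ii) read
\[
\Pi(F_{j-1})\to\Pi(F_j)\to B_j[j]\pone,
\]
where $B_j$ is a finite sum of members of $\sH$, placed in degree $0$. The compositions
$B_j[j]\to\Pi(F_{j-1})[1]\to B_{j-1}[j]$ make $B_\bullet$ a complex. The spectral
sequence of the filtration has a single row, so that
\[
H_j(B_\bullet)\simeq H^{-j}(\Pi(F))\simeq H^{-j}(F).
\]
This gives the exact sequence. For a fixed arrangement, the triangles~\eqref{eq:filt}
come from short exact sequences which are functorial in $F$. Hence the resolution is
functorial.
\end{proof}

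\begin{corollary}\label{cor:conj}
Let $F\in\DPLg$ have compact support, and cohomology in degrees $[a,b]$. Then $F$ is
represented by a complex in degrees $[a-n+1,b]$ whose terms are finite direct sums of
sheaves $\kk_{Z\cap Q}$, where $Z$ is a hook and $Q$ is a fixed box.
\end{corollary}
\begin{proof}
By~\cite[Cor.~5.1]{Mi23}, $F$ is represented by a bounded complex of objects of $\MPLg$.
After truncation, this complex lies in degrees $[a,b]$. Choose one arrangement adapted to
all its terms, apply Theorem~\ref{th:hook}\,(b), and take the total complex. Finally,
tensor with $\kk_Q$, for a box $Q$ containing $\supp F$.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{th:lower}
There exist $F\in\MPLg$ with compact support and $\eps>0$ such that
$\chi_\eps(F)\colon F\to T_\eps F$ factors through no object of $[\sL]_{n-1}$.
\end{theorem}

\begin{corollary}\label{cor:lower}
The sheaf $F$ is not a direct summand of an object of $[\sL]_{n-1}$. It is not
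represented by a complex of finite sums of members of $\sL$ with fewer than $n$ non-zero
terms. Moreover, $\dist(F,G)\geq\eps/2$ for all $G\in[\sL]_{n-1}$.
\end{corollary}
\begin{proof}
The first assertion is immediate and implies the second. If $\dist(F,G)<\eps/2$, then
$\chi_{2a}(F)$ factors through $T_aG\in[\sL]_{n-1}$ for some $a<\eps/2$, and so does
$\chi_\eps(F)$.
\end{proof}

In particular, the bounds of Theorem~\ref{th:hook} and Corollary~\ref{cor:conj} cannot be
lowered. For $n=1$, Theorem~\ref{th:lower} holds with any bounded bar. We assume
$n\geq2$ in the rest of this section.

\subsection{A test functor}

We shall evaluate $\gamma$-sheaves at finitely many points, which lie over five parallel
copies of a torus. Choose a hyperplane $\W$ with $\W\cap\gamma=\{0\}$, and write
$(y,t)=y+tu$. Choose a Euclidean norm on $\W$ and $c\geq1$ such that
\[
\{t\geq c|y|\}\subset\gamma\subset\{t\geq|y|\}.
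\]
Let $\T=(S^1)^{n-2}$, a point if $n=2$. Since $S^1\times\R$ is homeomorphic to an open
subset of $\R^2$, induction on $n$ gives an open embedding $e\colon\T\times\R\to\W$.
Denote its image by $\Omega$. Choose successively:
\begin{itemize}
\item $\rho>0$ such that the closed $\rho$-neighborhood of $e(\T\times[0,1])$ lies in
$\Omega$;
\item $0=s_0<s_1<\dots<s_4\leq1$ such that $c\,|e(\theta,s)-e(\theta,0)|\leq\rho/4$ for
all $\theta\in\T$ and $s\in[0,s_4]$;
\item $\delta>0$ such that $n\delta$ is smaller than $\rho/4$ and than the mutual
distances of the compact sets $e(\T\times\{s_i\})$;
\item a finite triangulation of $\T$ such that $e(\tau\times\{s_i\})$ has diameter at most
$\delta/c$ for every closed simplex $\tau$ and every $i$;
\item a point $\theta_\tau$ in each simplex $\tau$.
\end{itemize}
Set $y_{\tau,i}=e(\theta_\tau,s_i)$ and
\[
x_{\tau,0}=\bigl(y_{\tau,0},\ \rho/4+(1+\dim\tau)\delta\bigr),\qquad
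x_{\tau,i}=\bigl(y_{\tau,i},\ (1+\dim\tau)\delta\bigr)\quad(1\leq i\leq4).
\]
Our choices imply, for all $i$,
\begin{equation}\label{eq:order}
x_{\tau,i}\in x_{\tau',i}+\gamma\ \text{ if }\tau'\subset\tau,
\qquad x_{\tau,0}\in x_{\tau,i}+\gamma .
\end{equation}

Let $R=\kk[\lambda_1^{\pm1},\dots,\lambda_{n-1}^{\pm1}]$. Let $\sR$ be the local system of
free $R$-modules of rank one on $\T$ with monodromies
$\lambda_2^{-1},\dots,\lambda_{n-1}^{-1}$ along the standard loops. For a sheaf $G$ on
$\V_\gamma$ and $0\leq i\leq4$, put
\[
C_i^p(G)=\bigoplus_{\dim\tau=p}G_{x_{\tau,i}}\otimes_\kk\Gamma(\tau;\sR).
\]
By~\eqref{eq:order}, the transition maps of $G$ and the simplicial coboundary make
$C_i(G)$ a complex of $R$-modules. They also define morphisms of complexes
$c_i\colon C_i(G)\to C_0(G)$. Consider the elements
\[
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,1),\quad v_4=(1,\lambda_1)
\]
of $R^2$, and let $\Phi(G)$ be the mapping cone of
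\begin{equation}\label{eq:Phi}
\bigoplus_{i=1}^4C_i(G)\to C_0(G)\otimes_RR^2,\qquad
(m_i)_i\mapsto\sum_ic_i(m_i)\otimes v_i .
\end{equation}
This construction is exact in $G$. It therefore defines a triangulated functor $\Phi$
from the category of $\gamma$-sheaves to $\Db(R)$.

\begin{lemma}\label{le:generic}
There is a maximal ideal $\fm$ of $R$ such that $\Phi(\kk_Z)_\fm\in[R_\fm]_1$ for every
$\gamma$-locally closed set $Z$.
\end{lemma}
\begin{proof}
The transition map of $\kk_Z$ between two points of $Z$ is the identity. Hence the complex
$\Phi(\kk_Z)$ depends only on which points $x_{\tau,i}$ belong to $Z$. We thus get finitely
many bounded complexes of finitely generated $R$-modules. All their cohomology modules
become free after inverting a single $f\in R\setminus\{0\}$. Since $R$ is a finitely
generated domain over $\kk$, some maximal ideal $\fm$ does not contain $f$. Finally, a
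bounded complex with free cohomology is isomorphic, in the derived category, to the sum of
its shifted cohomology modules.
\end{proof}

The next lemma is a standard case of the ghost lemma (see~\cite{Ro08}).

\begin{lemma}\label{le:ghost}
Let $A$ be a regular local ring of dimension $d$. Its residue field is not a direct summand
of an object of $[A]_d$.
\end{lemma}
\begin{proof}
Let $M_0$ be the residue field and $M_1,\dots,M_d$ its successive syzygies. The connecting
morphisms $g_i\colon M_{i-1}[i-1]\to M_i[i]$ vanish on cohomology. Their composition is
non-zero, since $M_0$ has projective dimension $d$.

We claim that $g_r\cdots g_1h=0$ for every $h\colon X\to M_0$ with $X\in[A]_r$ and
$r\leq d$. Take a triangle $X'\to X\to X''\pone$ with $X'\in[A]_{r-1}$ and
$X''\in[A]_1$. By induction, $g_{r-1}\cdots g_1h$ vanishes on $X'$, so it factors through
$X''$. Any morphism from $X''$ is annihilated by $g_r$, which proves the claim. For $r=d$,
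it shows that $h$ has no section.
\end{proof}

\subsection{A sheaf which requires $n-1$ cones}

\begin{proposition}\label{pro:example}
For every maximal ideal $\fm$ of $R$, there exist $F\in\MPLg$ with compact support and
$\eps>0$ such that $\Phi(F)$ is isomorphic to a shift of $R/\fm$ and $\Phi(\chi_\eps(F))$
is an isomorphism.
\end{proposition}
\begin{proof}
(i) The field $\kk'=R/\fm$ is a finite extension of $\kk$. Let $\mu_j\in\kk'$ be the class
of $\lambda_j$. Let $L$ be the local system of $\kk'$-vector spaces of rank one on
$\Omega\times\R$ with monodromies $\mu_2,\dots,\mu_{n-1}$ along the standard loops of
$\T$. For $1\leq i\leq4$, set
\[
U_i=\bigcup_\tau\bigl((y_{\tau,i},0)+\Int\gamma\bigr),\qquad
Z_i=U_i\cap\{t\leq\rho\},\qquad Z=Z_1\cup\dots\cup Z_4 .
\]
The sets $Z_i$ and $Z$ are $\gamma$-locally closed finite unions of convex polyhedra. Their
closures are compact subsets of $\Omega\times\R$, and $Z_i$ is open in $Z$. Let $L_{Z_i}$
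and $L_Z$ be the extensions by zero to $\V$. They are PL, and they are $\gamma$-sheaves
since this can be checked locally. Put
\[
w_1=(1,0),\quad w_2=(0,1),\quad w_3=(1,1),\quad w_4=(1,\mu_1).
\]
We define $F$ as the image of the morphism $\bigoplus_iL_{Z_i}\to L_Z\oplus L_Z$ whose
$i$-th component is multiplication by $w_i$. Then $F\in\MPLg$ has compact support.

\smallskip\noindent
(ii) For $i\geq1$, the point $x_{\tau,i}$ lies in $U_i$. It does not lie in
$\overline{U_j}$ for $j\neq i$, because its height is less than $n\delta$.
By~\eqref{eq:order}, the point $x_{\tau,0}$ lies in every $U_j$. All these points have
height less than $\rho$. Therefore
\[
F_{x_{\tau,i}}=L_{x_{\tau,i}}\,w_i\quad(i\geq1),\qquad
F_{x_{\tau,0}}=L_{x_{\tau,0}}\oplus L_{x_{\tau,0}} .
\]
The same membership relations hold at all nearby points. For $\eps$ small,
$\chi_\eps(F)$ is thus bijective on these stalks, and $\Phi(\chi_\eps(F))$ is an
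isomorphism.

\smallskip\noindent
(iii) The transition maps of $F$ between the points in~\eqref{eq:order} are given by
continuing germs of $L\oplus L$ along straight segments. For each $\tau$, the set
$e(\tau\times[0,s_4])$ lies in the ball of center $y_{\tau,0}$ and radius $\rho/2$, and
this ball is contained in $\Omega$. Continuation along these segments therefore agrees with
continuation inside $e(\tau\times[0,s_4])$.

Set $\Lambda=\kk'\otimes_\kk R$, and let $C$ be the simplicial cochain complex of $\T$ with
coefficients in the local system $L\otimes_\kk\sR$ of free $\Lambda$-modules of rank one.
By what precedes, \eqref{eq:Phi} is the tensor product of $C$ with the map
\[
\Lambda^4\to\Lambda^2\otimes_\Lambda\Lambda^2
\]
which sends the $i$-th basis vector to $w_i\otimes v_i$. In the standard basis
$(\mathbf e_{pq})$ of the target, these four images are
\[
\mathbf e_{11},\quad\mathbf e_{22},\quad
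\mathbf e_{11}+\mathbf e_{12}+\mathbf e_{21}+\mathbf e_{22},\quad
\mathbf e_{11}+\lambda_1\mathbf e_{12}+\mu_1\mathbf e_{21}+\lambda_1\mu_1\mathbf e_{22}.
\]
The first three are part of a basis. Modulo them, the last one is
$(\lambda_1-\mu_1)\mathbf e_{12}$. Hence the cone of this map is homotopy equivalent to the
Koszul complex of $\lambda_1-\mu_1$.

Using the product cell structure of $\T$, one identifies $C$ in $\Db(\Lambda)$, up to a
shift, with the Koszul complex of the elements $\mu_j\lambda_j^{-1}-1$, $j\geq2$. Thus
$\Phi(F)$ is a shift of the Koszul complex of the regular sequence
$(\lambda_j-\mu_j)_{1\leq j\leq n-1}$ in $\Lambda$. Its only non-zero cohomology module is
$\Lambda/(\lambda_j-\mu_j)_j$, which is $R/\fm$ as an $R$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Choose $\fm$ by Lemma~\ref{le:generic}, then $F$ and $\eps$ by
Proposition~\ref{pro:example}. Suppose that $\chi_\eps(F)$ factors through
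$G\in[\sL]_{n-1}$. Then a shift of $R/\fm$ is a direct summand of $\Phi(G)_\fm$, which
belongs to $[R_\fm]_{n-1}$. As $R_\fm$ is regular of dimension $n-1$, this contradicts
Lemma~\ref{le:ghost}.
\end{proof}

\begin{remark}
Proposition~\ref{pro:PL} is also optimal when $\kk$ has transcendence degree at least
$n-1$ over its prime field $\kk_0$, for instance when $\kk=\R$. Indeed, take
$\fm=(\lambda_j-\mu_j)_j$ with $\mu_j\in\kk$ algebraically independent. Then $R_\fm$
contains the fraction field of $R_0=\kk_0[\lambda_1^{\pm1},\dots,\lambda_{n-1}^{\pm1}]$.
For any convex polyhedron $P$, the complex $\Phi\Pi(\kk_P)$ is obtained by base change from
$R_0$, so its localization belongs to $[R_\fm]_1$. The preceding proof, applied to the
functor $\Phi\Pi$, shows that the sheaf $F\simeq\Pi(F)$ is not a direct summand of an
object of $[\sP]_{n-1}$.
\end{remark}

\section{Generation by convex polyhedra}\label{sec:convex}

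In this section, $F$ is an object of $\DPLg$ with compact support. Choose an arrangement
adapted to $F$. The faces on which $F$ is non-zero are bounded. Let $\mathcal V$ be the
finite set of the vertices of their closures.

\subsection{Nested cones}

\begin{lemma}\label{le:nested}
Let $C=\{\xi_1>0,\dots,\xi_d>0\}$, where $\xi_1,\dots,\xi_d\in\gamma^\circ$ are linearly
independent. Assume that the sets $a+C$, $a\in\mathcal V$, are totally ordered by
inclusion. Then $F\star\kk_C$ is a finite direct sum of shifts of sheaves $\kk_V$ and
$\kk_{V\setminus V'}$, where $V'\subset V$ are translates of $C$.
\end{lemma}
\begin{proof}
Let $A$ be a face on which $F$ is non-zero. By Lemma~\ref{le:mink}, $\kk_A\star\kk_C$ is a
shift of $\kk_{A+C}$. The set $A+C$ is the largest of the sets $a+C$, with $a$ a vertex of
$\overline A$. Hence $F\star\kk_C$ belongs to the triangulated category generated by the
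sheaves $\kk_V$, for $V$ in the chain $\{a+C\}_{a\in\mathcal V}$.

One has $\RHom(\kk_V,\kk_{V'})\simeq\RG(V;\kk_{V'})$, and this is $\kk$ if $V\subset V'$.
If $V'\subsetneq V$, write $V'=b+C$. The set $V\setminus V'$ is the union of those convex
sets $V\cap\{\xi_j\leq\xi_j(b)\}$ which are non-empty, and these have a common point. So
$V\setminus V'$ is contractible, and $\RG(V;\kk_{V'})\simeq0$.

Let $\mathscr A$ be the additive category generated by the $\kk_V$. By this computation,
$\mathscr A$ is equivalent to the category of finite-dimensional projective representations
of a linearly oriented quiver of type~$A$, and the functor
$\mathrm K^{\mathrm b}(\mathscr A)\to\Db(\kk_\V)$ is fully faithful. Its essential image
therefore contains $F\star\kk_C$. By Gabriel's theorem, every object of
$\mathrm K^{\mathrm b}(\mathscr A)$ is a sum of shifts of objects $\kk_V$ and of complexes
$\kk_{V'}\to\kk_V$ with $V'\subset V$.
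\end{proof}

For $d=1$, the hypothesis is automatic and the sets obtained are convex. Hence, for
$\xi\in\gamma^\circ\setminus\{0\}$ and $c\in\R$,
\begin{equation}\label{eq:slab}
F\star\kk_{\{\xi>c\}}\ \text{ belongs to $[\sC]_1$ and is the inverse image by $\xi$ of an
object on $\R$.}
\end{equation}
We shall use the compact convex polyhedron
$\Delta=\{\xi\in\gamma^\circ\,;\ \xi(u)=1\}$, of dimension $n-1$.

\subsection{The case of dimension two}

\begin{theorem}\label{th:plane}
Assume $n\leq2$. Then every $F\in\DPLg$ with compact support belongs to $[\sC]_n$.
\end{theorem}
\begin{proof}
The case $n=1$ is~\eqref{eq:bars}. Let $n=2$, so that $\Delta$ is a segment.

\smallskip\noindent
(i) Choose successive points $\xi_0,\dots,\xi_r$ of $\Delta$. We require that they include
the two ends of $\Delta$, and every point of $\Delta$ which vanishes on $a-b$ for some
$a\neq b$ in $\mathcal V$. Set $H_j=\{\xi_j>0\}$ and $C_i=H_{i-1}\cap H_i$. For
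$a,b\in\mathcal V$, the numbers $\xi_{i-1}(a-b)$ and $\xi_i(a-b)$ do not have strictly
opposite signs. Hence each $C_i$ satisfies the hypothesis of Lemma~\ref{le:nested}.

There is an exact sequence
\[
0\to\kk_{\Int\gamma}\to\bigoplus_{i=1}^r\kk_{C_i}\to\bigoplus_{j=1}^{r-1}\kk_{H_j}\to0,
\]
where the component of the last map with values in $\kk_{H_j}$ is the difference of the
inclusions of $\kk_{C_j}$ and $\kk_{C_{j+1}}$. Indeed, for $x\in\V$, the set
$\{j\,;\ \xi_j(x)>0\}$ is an initial or a final segment of $\{0,\dots,r\}$. It is the whole
set if and only if $x\in\Int\gamma$, and otherwise the last map is bijective at $x$.

By Proposition~\ref{pro:Pi}\,(a), convolution with $F[2]$ gives a triangle
\[
F\to M\to M'\pone,\qquad M=\bigoplus_iM_i,\quad M'=\bigoplus_jM'_j,
\]
with $M_i=F\star\kk_{C_i}[2]$ and $M'_j=F\star\kk_{H_j}[2]$. The component $M_i\to M'_j$
vanishes unless $j\in\{i-1,i\}$. By~\eqref{eq:slab}, $M'\in[\sC]_1$.

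\smallskip\noindent
(ii) Fix $i$ and use $(x_1,x_2)=(\xi_{i-1},\xi_i)$ as coordinates. For nested translates
$V=a+C_i$ and $V'=b+C_i$, the set $V\setminus V'$ is the union of its closed subsets
$P_1=V\cap\{x_1\leq b_1\}$ and $P_2=V\cap\{x_2\leq b_2\}$. We get an exact sequence
\[
0\to\kk_{V\setminus V'}\to\kk_{P_1}\oplus\kk_{P_2}\to\kk_P\to0,
\qquad P=\,]a_1,b_1]\times\,]a_2,b_2].
\]
The sets $V$, $P_1$, $P_2$ and $P$ are $\gamma$-locally closed convex polyhedra. By
Lemma~\ref{le:nested}, there is thus a triangle
\[
M_i\to X_i\to Y_i\pone
\]
with $X_i,Y_i\in[\sC]_1$, and $Y_i$ a sum of shifts of sheaves $\kk_P$ as above.

Let $j\in\{i-1,i\}$. The non-empty fibers of $\xi_j$ on $P$ are half-open intervals, so
$\mathrm R\xi_{j!}\kk_P\simeq0$. By~\eqref{eq:slab}, $M'_j$ belongs to the essential image
of $\xi_j^{-1}\simeq\xi_j^![-1]$. By adjunction, $\RHom(Y_i,M'_j)\simeq0$.

\smallskip\noindent
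(iii) Set $X=\bigoplus_iX_i$ and $Y=\bigoplus_iY_i$, and let $N$ be a cone of the
composition $F\to M\to X$. The octahedral axiom gives a triangle
\[
M'\to N\to Y\to M'[1],
\]
whose last arrow is the composition $Y\to M[1]\to M'[1]$. This arrow vanishes by (i) and
(ii). Hence $N\simeq M'\oplus Y$ belongs to $[\sC]_1$, and the triangle
$N[-1]\to F\to X\pone$ shows that $F\in[\sC]_2$.
\end{proof}

\subsection{Approximation}

The following lemma is standard in the theory of interleavings.

\begin{lemma}\label{le:torsion}
Let $F_1\xrightarrow{f}F_2\to F_3\pone$ be a distinguished triangle of $\gamma$-sheaves.
\begin{enumerate}[\rm(a)]
\item If $\chi_a(F_1)=0$ and $\chi_b(F_3)=0$, then $\chi_{a+b}(F_2)=0$.
\item If $\chi_a(F_3)=0$, then $\dist(F_1,F_2)\leq2a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The morphism $\chi_b(F_2)$ factors through $T_bF_1$, hence is annihilated by
$T_b\chi_a(F_2)$.

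\smallskip\noindent
(b) By the hypothesis, there exist $g_1,g_2\colon F_2\to T_aF_1$ with
$T_af\circ g_1=\chi_a(F_2)$ and $g_2\circ f=\chi_a(F_1)$. Set
\[
g=T_ag_2\circ\chi_a(F_2)=T_a\chi_a(F_1)\circ g_1\colon F_2\to T_{2a}F_1 .
\]
The first expression gives $g\circ f=\chi_{2a}(F_1)$, and the second gives
$T_{2a}f\circ g=\chi_{2a}(F_2)$. The morphisms $\chi_{2a}(F_2)\circ f$ and $g$ then form an
interleaving.
\end{proof}

\begin{lemma}\label{le:thin}
Let $S$ be a $\gamma$-locally closed finite union of convex polyhedra, and assume that
$S\cap(S-au)=\varnothing$. Then $\chi_a$ vanishes on the cohomology sheaves of
$F\star\kk_S$.
\end{lemma}
\begin{proof}
Let $I$ be the segment $[-au,0]$. For $M\in\DPLg$, the stalk of $M\star\kk_I$ at $x$ is
$\RG([x,x+au];M)$. By~\eqref{eq:bars}, restriction to the end $0$ of $I$ is an isomorphism
$M\star\kk_I\simeq M$. Restriction to the other end is a morphism
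$r_M\colon M\star\kk_I\to T_aM$, which induces the transition maps on the stalks of the
cohomology sheaves.

For $M=\kk_S$, the morphism $r_M$ is identified with a morphism of sheaves
$\kk_S\to\kk_{S-au}$. It is zero, since the two sets are disjoint. By associativity of the
convolution, $r_{F\star\kk_S}=F\star r_{\kk_S}=0$.
\end{proof}

\begin{theorem}\label{th:approx}
Let $F\in\DPLg$ have compact support and let $\eps>0$. There exists $G\in[\sC]_n$ with
compact support such that $\dist(F,G)\leq\eps$.
\end{theorem}
\begin{proof}
(i) Choose boxes $Q\supset\supp F$ and $B\supset Q-\supp F$. The stalk of $F\star K$ at $x$
involves only the restriction of $K$ to $x-\supp F$. Hence, for any $K\in\Db(\kk_\V)$,
\begin{equation}\label{eq:cut}
(F\star K)\otimes\kk_Q\simeq\bigl(F\star(K\otimes\kk_B)\bigr)\otimes\kk_Q .
\end{equation}
The restriction of $F$ to a line parallel to $u$ is a sum of shifted bounded half-open
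bars. Therefore $\RG_c(\V;F)\simeq0$, and $F\star\kk_\V\simeq0$. For every open set $U$, we
get
\begin{equation}\label{eq:compl}
F\star\kk_{\V\setminus U}\simeq F\star\kk_U[1].
\end{equation}

\noindent
(ii) Let $\delta>0$. Triangulate $\Delta$ by linear simplices so small that
$|\xi(x)-\xi'(x)|\leq\delta$ whenever $x\in B$ and $\xi,\xi'$ lie in one simplex. For a
closed simplex $\sigma$, set
\[
Z_\sigma=\{x\in\V\,;\ \xi(x)\leq0\text{ for all }\xi\in\sigma\}.
\]
The simplicial coboundary defines a complex $K$ with terms
$K^j=\bigoplus_{\dim\sigma=j}\kk_{Z_\sigma}$, $0\leq j\leq n-1$.

The stalk $K_x$ is the cochain complex of the subcomplex $\Delta_x$ spanned by the vertices
$\xi$ with $\xi(x)\leq0$. This subcomplex is a deformation retract of the convex set
$\{\xi\in\Delta\,;\ \xi(x)\leq0\}$: in each simplex, move linearly towards the face lying in
$\Delta_x$. That convex set is empty if and only if $x\in\Int\gamma$. Hence $K$ is a
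resolution of $\kk_{\V\setminus\Int\gamma}$. By Proposition~\ref{pro:Pi}\,(a),
\eqref{eq:cut} and~\eqref{eq:compl},
\[
F\simeq\bigl(F\star(K\otimes\kk_B)\bigr)\otimes\kk_Q\,[n-1].
\]

\noindent
(iii) Choose $\xi_\sigma\in\sigma$ for each simplex, and consider the half-space
\[
Z'_\sigma=\{x\in\V\,;\ \xi_\sigma(x)\leq-(1+\dim\sigma)\delta\}.
\]
By the choice of the triangulation, $Z'_\sigma\cap B\subset Z_\sigma$, and
$Z'_\sigma\cap B\subset Z'_\tau$ for every face $\tau$ of $\sigma$. The sheaves
$\kk_{Z'_\sigma\cap B}$ thus form a quotient complex $K'$ of $K\otimes\kk_B$. Set
\[
G=(F\star K')\otimes\kk_Q\,[n-1].
\]
By~\eqref{eq:cut}, \eqref{eq:compl} and~\eqref{eq:slab}, each object
$(F\star\kk_{Z'_\sigma\cap B})\otimes\kk_Q$ belongs to $[\sC]_1$. Since $K'$ has $n$ terms,
$G\in[\sC]_n$. Its support is compact, and (ii) gives a morphism $F\to G$.

\smallskip\noindent
(iv) The terms of the kernel of $K\otimes\kk_B\to K'$ are sums of sheaves $\kk_{S_\sigma}$,
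where
\[
S_\sigma=(Z_\sigma\setminus Z'_\sigma)\cap B\subset\{-n\delta<\xi_\sigma\leq0\}.
\]
As $\xi_\sigma(u)=1$, Lemma~\ref{le:thin} applies with $a=n\delta$. Hence $\chi_{n\delta}$
vanishes on the cohomology sheaves of $N_\sigma=(F\star\kk_{S_\sigma})\otimes\kk_Q$.

If $F$ has cohomology in degrees $[p,q]$, then $N_\sigma$ has cohomology in degrees
$[p,q+n]$. Put $d=q-p+n+1$. Lemma~\ref{le:torsion}\,(a), applied to the truncations of
$N_\sigma$, gives $\chi_{dn\delta}(N_\sigma)=0$. A cone $N$ of $F\to G$ belongs to
$[\{N_\sigma\}_\sigma]_n$, so the same lemma gives $\chi_{dn^2\delta}(N)=0$. By
Lemma~\ref{le:torsion}\,(b),
\[
\dist(F,G)\leq2dn^2\delta .
\]
Since $d$ does not depend on $\delta$, it remains to take $\delta$ small enough.
\end{proof}

\begin{remark}\label{rem:open}
By Corollary~\ref{cor:lower}, one cannot replace $[\sC]_n$ with $[\sC]_{n-1}$ in
Theorem~\ref{th:plane} or in Theorem~\ref{th:approx}. For the whole category, we have proved
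\[
[\sC]_{n-1}\ \subsetneq\ \DPLg\ =\ [\sH]_n\ =\ [\sC]_{n+1}.
\]
We do not know whether $\DPLg=[\sC]_n$. This remains open for $n\geq3$, and for $n=2$ when
the support is not compact. Theorem~\ref{th:approx} shows that, for compact supports, an
obstruction to this equality cannot be stable for the interleaving distance.
\end{remark}

\end{document}
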